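\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{On geodesic drawings of complete graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joining $n$ random points of the round sphere by shortest arcs draws $K_n$ with asymptotically the least possible number of crossings. Elkies, and later Hubard, de Mesmay and Parlier, raised the question of whether shortest paths do equally well on other surfaces. A negative answer was known for the round projective plane.

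First, we settle the question for every closed Riemannian surface and every continuous positive density of vertices. The resulting drawings are asymptotically optimal if and only if the surface is a round sphere and the density is antipodally symmetric. In particular, random geodesic drawings on flat tori, flat Klein bottles and hyperbolic surfaces are never asymptotically optimal. Second, we draw $K_n$ on the torus with at most $\frac{11173}{41160}\binom n4$ crossings, improving Elkies's bound of $\frac{22}{81}\binom n4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Sigma$ be a closed connected surface. To \emph{draw} a graph on $\Sigma$ is to choose distinct points for its vertices and a simple arc for each edge. We only consider \emph{good} drawings. In these, an arc avoids all vertices other than its ends, two arcs have finitely many common points, and each common point that is not a vertex is a transversal intersection of exactly two arcs. Such a point is a \emph{crossing}. We write $\crn(\mathcal D)$ for the number of crossings of a drawing $\mathcal D$, and $\crn_\Sigma(G)$ for its minimum over all drawings of $G$ on $\Sigma$.

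\subsection{The crossing constant of a surface and our work}
A standard averaging argument shows that $\crn_\Sigma(K_n)/\binom n4$ is non-decreasing in $n$. Hence the limit
\[
\tau_\Sigma:=\lim_{n\to\infty}\frac{\crn_\Sigma(K_n)}{3\binom n4}
\]
exists and is positive. The denominator is the number of pairs of disjoint edges, so $\tau_\Sigma$ is the smallest probability with which two random edges of a large complete graph can be made to cross. For the sphere, its value follows from the recent proof of the Harary--Hill conjecture (see also the expositions \cite{Balko,Salazar}).

\begin{theorem}[OpenAI \cite{OpenAI}]\label{thm:hill}
For every $n$,
\[
\crn_{\mathbb S^2}(K_n)=\frac14\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor\Big\lfloor\frac{n-2}2\Big\rfloor\Big\lfloor\frac{n-3}2\Big\rfloor.
\]
In particular, $\tau_{\mathbb S^2}=1/8$.
\end{theorem}

In 1965, Moon \cite{Moon} noticed that $1/8$ is also the probability that two shortest arcs with uniformly random endpoints cross on the round sphere. Thus a random drawing is asymptotically optimal. Elkies \cite{Elkies} carried Moon's model to other surfaces. For the round projective plane he found the probability $1/\pi^2$ and asked whether it is optimal. Among flat tori he found the minimum $22/243$, attained by the hexagonal torus. Arroyo, McQuillan, Richter, Salazar and Sullivan \cite{AMRSS} showed that $1/\pi^2$ is not optimal. Hubard, de Mesmay and Parlier \cite[Section 1.2]{HMP} then raised the question for general surfaces: can optimal drawings of complete graphs be obtained from shortest paths in a well chosen metric of constant curvature?

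Our first result answers this question for the model of Moon and Elkies. It allows arbitrary metrics and non-uniform vertex distributions. We write $[xy]$ for the minimizing geodesic from $x$ to $y$, which is unique for almost every pair. A probability measure on a Riemannian surface is \emph{admissible} if its density with respect to area is continuous and strictly positive.

\begin{theorem}\label{thm:continuous}
Let $\Sigma$ be a closed connected surface with a smooth Riemannian metric. Let $x_1,x_2,x_3,x_4$ be independent samples from an admissible measure $\mu$. Then
\[
\PP\bigl([x_1x_2]\text{ crosses }[x_3x_4]\bigr)\ \ge\ \tau_\Sigma,
\]
with equality if and only if $\Sigma$ is a round sphere and $\mu$ is invariant under the antipodal map.
\end{theorem}

The inequality itself is immediate, and the content of the theorem is the case of equality. For the torus $\mathbb T^2$ it implies $\tau_{\mathbb T^2}<22/243$. Our second result makes this explicit.

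\begin{theorem}\label{thm:torus}
We have
\[
\tau_{\mathbb T^2}\le\frac{11173}{123480}=0.090484\ldots<0.090534\ldots=\frac{22}{243}.
\]
Equivalently, $\crn_{\mathbb T^2}(K_n)\le\frac{11173}{41160}\binom n4$ for every $n$.
\end{theorem}

\subsection{Geodesic drawings and main results}
Randomness is not essential in Theorem~\ref{thm:continuous}. All that matters is the limiting distribution of the vertices.

\begin{definition}[Distributed sequences of geodesic drawings]
A drawing on a Riemannian surface is \emph{geodesic} if each edge is a minimizing geodesic. A sequence $\mathcal D_n$ of drawings of $K_n$ is \emph{distributed according to $\mu$} if the uniform probability measure on the vertices of $\mathcal D_n$ converges weakly to $\mu$. It is \emph{asymptotically optimal} if $\crn(\mathcal D_n)=(1+o(1))\crn_\Sigma(K_n)$.
\end{definition}

\begin{theorem}\label{thm:discrete}
Let $\mathcal D_n$ be geodesic drawings of $K_n$ on a closed connected Riemannian surface $\Sigma$, distributed according to an admissible measure $\mu$. If $\Sigma$ is a round sphere and $\mu$ is antipodally invariant, then the sequence is asymptotically optimal. In every other case there is a constant $\eta=\eta(\Sigma,\mu)>0$ such that
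\[
\crn(\mathcal D_n)\ge(1+\eta)\crn_\Sigma(K_n)\qquad\text{for all large }n.
\]
\end{theorem}

In particular, no choice of metric makes Moon's model optimal on a surface other than the sphere. We stress that the metric and the measure are fixed as $n$ grows. The theorem does not cover drawings whose vertices concentrate on curves or at points.

\subsection{Comparison to prior works}
Guy, Jenkyns and Schaer \cite{GJS} proved $\tau_{\mathbb T^2}\le59/648$ in 1968. As far as we know, Elkies's bound $22/243$ was the best available before this paper. The result of \cite{AMRSS} rests on an explicit family of drawings that refines a construction of Koman and is specific to the projective plane. For the round sphere, Mohar and Wesolek showed that every antipodally invariant density gives crossing probability $1/8$ (see \cite{Mohar,BMW}), and Streltsova and Wagner \cite{SW} proved the Harary--Hill bound for geodesic drawings. The ``if'' direction of Theorem~\ref{thm:continuous} is therefore not new. It is the only place where we use Theorem~\ref{thm:hill}.

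Our method comes from the work of Lepsveridze and Sol\'e-Pi \cite{LS} on the midrange crossing constant. They describe a continuous drawing by the flux of edges through each point in each direction. They also show that the uniform density is not optimal for the planar graph joining points at distance at most one, building on an example that they credit to ChatGPT. The second variation of the crossing count splits into a same-edge kernel and a mixed kernel. The former has a corner at the distance threshold, and two thin perturbations placed across this corner lower the count. We take all of these ideas from \cite{LS}.

A complete graph has no distance threshold. Our starting observation is that the \emph{cut locus} can play its role: when a shortest path switches from one route to another, its expected number of crossings has a corner. Three difficulties do not arise in \cite{LS}. Without symmetry, the mixed kernel may be discontinuous on the diagonal. The cut locus of a smooth metric can be wild, and the mixed kernel must still be shown to have no corner there. Finally, one must identify the metrics that offer no corner to exploit. These turn out to be Blaschke's \emph{Wiedersehen} surfaces, which are round spheres by a theorem of Green \cite{Green}.

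\subsection{Future directions}
We do not know $\tau_\Sigma$ for any surface other than the sphere, and we do not expect Theorem~\ref{thm:torus} to be sharp. Both that theorem and the construction in \cite{AMRSS} place the vertices on curves. It would be interesting to know whether optimal drawings on other surfaces must concentrate in this way. One can also ask whether $\tau_\Sigma$ is the infimum of the crossing probability over all metrics and admissible measures.

\subsection*{Structure of the paper}
Section~\ref{sec:main} proves Theorem~\ref{thm:continuous}, assuming two estimates for the mixed kernel. These are established in Section~\ref{sec:kernel}. Section~\ref{sec:reduction} deduces Theorem~\ref{thm:discrete}. Section~\ref{sec:torus}, which can be read on its own, proves Theorem~\ref{thm:torus}.

\section{Continuous drawings on surfaces}\label{sec:main}

Throughout Sections~\ref{sec:main}--\ref{sec:reduction}, the metric and the admissible measure $\mu=\rho\,\dd A$ are fixed. Positive constants $c$ and $C$ may depend on them and may change from line to line.

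\subsection{Main Theorem}\label{subsec:main}
We begin with notation and standard facts from Riemannian geometry (see \cite{Sakai}). Let $S_x$ be the unit circle in $T_x\Sigma$, and let $|v\wedge v'|$ be the area spanned by two tangent vectors. The cut time $T(x,u)$ of $u\in S_x$ is continuous on the unit tangent bundle. The cut locus $\Cut(x)$ is closed and has area zero. A point $p$ lies in $\Cut(x)$ exactly when $x$ and $p$ are joined by two minimizing geodesics, or are conjugate along one. This relation is symmetric.

Call $(x,p)$ \emph{regular} if $p\ne x$ and $p\notin\Cut(x)$. Then $p=\exp_x(tu)$ for a unique $u\in S_x$ and $0<t<T(x,u)$. Let $n_x(p)$ be the unit tangent of $[xp]$ at $p$, and define the \emph{slack}
\[
s(x,p):=T(x,u)-t .
\]
Setting $s(x,p)=0$ for $p\in\Cut(x)$ makes $s$ continuous on pairs of distinct points. In polar coordinates, $\dd A=J(x,u,t)\,\dd t\,\dd u$, where $J=t+O(t^3)$. We also write $J(x,p)$ for this Jacobian, and recall that $J(x,p)=J(p,x)$. If the curvature is at least $-k^2$, Sturm comparison shows that, on $(0,T)$, the ratio $J/\sinh(kt)$ is non-increasing and $J/\sinh(k(T-t))$ is non-decreasing. Consequently,
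\begin{equation}\label{eq:jacobi}
J(x,u,t')\le C\,\frac{t'}{t}\,J(x,u,t)\quad(t\le t'<T),\qquad\quad J(x,p)\ge c\,d(x,p)\,s(x,p).
\end{equation}

If $p$ is an interior point of a minimizing geodesic and $q$ is any other point of it, then $(q,p)$ is regular. It follows that two minimizing geodesics either share an arc or cross at most once. If neither contains an endpoint of the other, then they are disjoint or meet in exactly one point, transversally. Let $\chi(x,y;z,w)$ be the indicator that $[xy]$ crosses $[zw]$. We obtain the following principle:
\begin{equation}\label{eq:constant}
\parbox{0.85\textwidth}{$\chi$ is locally constant at every quadruple for which $(x,y)$ and $(z,w)$ are regular and neither segment contains an endpoint of the other.}
\end{equation}

For a probability measure $\nu$ with bounded density, let $\Cr(\nu):=\int\chi\,\dd\nu^{\otimes4}$. Joining $n$ samples from $\nu$ by shortest paths almost surely gives a good drawing, with $3\binom n4\Cr(\nu)$ crossings in expectation. Hence
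\begin{equation}\label{eq:trivial}
\Cr(\nu)\ge\tau_\Sigma .
\end{equation}
We call $\mu$ \emph{optimal} if $\Cr(\mu)=\tau_\Sigma$. With $z,w$ independent samples from $\mu$, define the \emph{same-edge kernel} and the \emph{mixed kernel} by
\[
D(x,y):=\EE\,\chi(x,y;z,w),\qquad H(x,y):=\EE\,\chi(x,z;y,w).
\]
Both can be expressed through the flux of the edges leaving one vertex.

\begin{definition}
For $u\in S_x$ and $0\le t\le T(x,u)$, put
\[
m(x,u,t):=\int_t^{T(x,u)}\rho(\exp_x t'u)\,J(x,u,t')\,\dd t',\qquad m(x,u):=m(x,u,0).
\]
The \emph{star flux} of $x$ is the vector field
\[
V_x(p):=\frac{m(x,u,t)}{J(x,u,t)}\,n_x(p)\qquad\bigl(p=\exp_x(tu),\ 0<t<T(x,u)\bigr),
\]
extended by zero to $\Cut(x)$. For $v\in T_p\Sigma$, put $F(p,v):=\int|V_z(p)\wedge v|\,\mu(\dd z)$. For a piecewise geodesic curve $\sigma$, put $|\sigma|_F:=\int F(\sigma,\dot\sigma)$.
\end{definition}

The function $m(x,u)$ is continuous, and $m(x,\cdot)$ is the probability density of the direction in which a random edge leaves $x$. By \eqref{eq:jacobi},
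\begin{equation}\label{eq:Vbound}
|V_x(p)|\le C\,s(x,p)/d(x,p),
\end{equation}
so $V_x(p)$ is jointly continuous on pairs of distinct points.

\begin{lemma}[Flux identities]\label{lem:flux}
Let $\sigma$ be a piecewise geodesic curve.
\begin{itemize}
\item[(i)] For fixed $z$ and random $w$, the expected number of times that $\sigma$ meets the interior of $[zw]$ is $\int|V_z(\sigma)\wedge\dot\sigma|$. If $z$ is random too, it is $|\sigma|_F$. In particular, $D(x,y)=|[xy]|_F$.
\item[(ii)] We have $F(p,v)=\int_{S_p}|u\wedge v|\,g(p,u)\,\dd u$, where $g$ is continuous and positive.
\item[(iii)] For $x\ne y$, we have $H(x,y)=\int_\Sigma|V_x\wedge V_y|\,\dd A$.
\end{itemize}
\end{lemma}

Near a point $x_0$ we identify points with vectors through $\exp_{x_0}$, so that $x'-x\in T_{x_0}\Sigma$ makes sense. By (i) and (ii),
\begin{equation}\label{eq:Dlocal}
D(x,x')=F(x_0,x'-x)+o(d(x,x'))\qquad\text{as }x,x'\to x_0 .
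\end{equation}

The next three lemmas are consequences of optimality.

\begin{lemma}[Second variation]\label{lem:second}
If $\mu$ is optimal, then every signed measure $\omega$ with bounded density and total mass zero satisfies
\[
Q(\omega):=\iint(D+2H)(x,y)\,\omega(\dd x)\,\omega(\dd y)\ge0 .
\]
\end{lemma}

\begin{lemma}[Balance]\label{lem:balance}
If $\mu$ is optimal, then $m(x,u)=m(x,-u)$ for all $x$ and $u$.
\end{lemma}

\begin{lemma}[Corner]\label{lem:corner}
Suppose that $\mu$ is optimal and that $x_0,y_0$ are joined by exactly two minimizing geodesics. Then there are linear forms $\lambda,\alpha$ on $T_{x_0}\Sigma$ and $\lambda',\alpha'$ on $T_{y_0}\Sigma$, with $\alpha\neq0$ and $\alpha'\neq0$, such that
\[
D(\exp_{x_0}\xi,\exp_{y_0}\zeta)=\mathrm{const}+\lambda(\xi)+\lambda'(\zeta)-\tfrac12\bigl|\alpha(\xi)+\alpha'(\zeta)\bigr|+o(|\xi|+|\zeta|).
\]
\end{lemma}

Call $(x_0,y_0)$ \emph{unfocused} if the union of all geodesic arcs of length at most $2\diam\Sigma$ from $x_0$ to $y_0$ has area zero.

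\begin{lemma}\label{lem:pair}
If $\Cut(x_0)$ is not a single point, then there is a point $y_0$ such that $(x_0,y_0)$ is unfocused and is joined by exactly two minimizing geodesics.
\end{lemma}

The technical core of the proof consists of two estimates for $H$. They hold for every admissible $\mu$ and are proved in Section~\ref{sec:kernel}. For distinct nearby points $x,x'$, measure angles at both points from the direction of the geodesic that runs through $x$ and then $x'$, using a common local orientation. Identifying directions with these angles, set
\begin{equation}\label{eq:h}
h(x,x'):=\sum_{\pm}\iint_{0<\theta<\theta'<\pi}m(x,\pm\theta)\,m(x',\pm\theta')\,\dd\theta\,\dd\theta' .
\end{equation}

\begin{lemma}[Mixed kernel near the diagonal]\label{lem:diagonal}
For every $x_0$ there is a bounded measurable function $\beta$ on $S_{x_0}$ such that, as distinct points $x,x'$ tend to $x_0$,
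\[
H(x,x')=h(x,x')+\int_{S_{x_0}}|u\wedge(x'-x)|\,\beta(u)\,\dd u+o(d(x,x')).
\]
\end{lemma}

\begin{lemma}[Mixed kernel near the cut locus]\label{lem:cut}
Suppose that $y_0\in\Cut(x_0)$ and that $(x_0,y_0)$ is unfocused. Then, uniformly for $d(x,x_0)\le\delta$ and $d(y,y_0)\le\delta$,
\[
H(x,y)-H(x,y_0)-H(x_0,y)+H(x_0,y_0)=o(\delta)\qquad\text{as }\delta\to0 .
\]
\end{lemma}

A \emph{test function} at $x_0$ is a bounded, compactly supported function $\varphi$ on $T_{x_0}\Sigma$ with integral zero. We let $\varphi_\delta$ be the image of the measure $\varphi(\xi)\,\dd\xi$ under $\xi\mapsto\exp_{x_0}(\delta\xi)$. For small $\delta>0$, it has bounded density and total mass zero.

\begin{proof}[Proof of Theorem~\ref{thm:continuous}]
The inequality is \eqref{eq:trivial}. Suppose first that $\Sigma$ is a round sphere and $\mu$ is antipodally invariant. The four arcs joining $\pm x_1$ to $\pm x_2$ partition a great circle, and so do the four arcs joining $\pm x_3$ to $\pm x_4$. The two circles meet in two points. So exactly two of the sixteen choices of signs give a crossing, and $\Cr(\mu)=1/8$. By Theorem~\ref{thm:hill}, $\mu$ is optimal.

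Conversely, suppose that $\mu$ is optimal. By Lemma~\ref{lem:balance}, $m(x,-\theta)=m(x,\pi-\theta)$. The substitution $(\theta,\theta')\mapsto(\pi-\theta,\pi-\theta')$ therefore turns the second term of \eqref{eq:h} into the integral of $m(x,\theta)m(x',\theta')$ over $0<\theta'<\theta<\pi$. Thus
\[
h(x,x')=\int_0^\pi m(x,\theta)\,\dd\theta\int_0^\pi m(x',\theta')\,\dd\theta'=\frac14 .
\]
Combining this with \eqref{eq:Dlocal} and Lemma~\ref{lem:diagonal}, we find that near any point $x_0$,
\begin{equation}\label{eq:K}
(D+2H)(x,x')=\tfrac12+K_{x_0}(x'-x)+o(d(x,x')),
\end{equation}
where $K_{x_0}(v)=\int_{S_{x_0}}|u\wedge v|\,(g(x_0,u)+2\beta(u))\,\dd u$.

Assume for contradiction that some $\Cut(x_0)$ is not a single point. Choose $y_0$ by Lemma~\ref{lem:pair}, and $\alpha,\alpha'$ by Lemma~\ref{lem:corner}. Take linear coordinates on $T_{x_0}\Sigma$ and $T_{y_0}\Sigma$ in which $\xi_1=\alpha(\xi)$ and $\zeta_1=\alpha'(\zeta)$. Let $\varphi$ and $\psi$ be test functions at $x_0$ and $y_0$. We expand $Q(\varphi_\delta+\psi_\delta)$ using \eqref{eq:K} for the two diagonal terms, and Lemmas~\ref{lem:corner} and~\ref{lem:cut} for the cross term. Functions of only one of the two variables contribute nothing, since $\varphi$ and $\psi$ have integral zero. Dividing by $\delta$ and letting $\delta\to0$, Lemma~\ref{lem:second} gives
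\begin{equation}\label{eq:limit}
\iint K_{x_0}(\xi'-\xi)\varphi(\xi)\varphi(\xi')+\iint K_{y_0}(\zeta'-\zeta)\psi(\zeta)\psi(\zeta')-\iint|\xi_1+\zeta_1|\,\varphi(\xi)\psi(\zeta)\ \ge\ 0 .
\end{equation}
The kernels here are continuous. By mollification, \eqref{eq:limit} holds for all compactly supported signed measures $\varphi,\psi$ of total mass zero.

Let $\nu_j$ be the uniform probability measure on the segment $\{j\}\times[0,L]$, and take
\[
\varphi=\nu_0-\nu_1,\qquad\psi=\nu_{-1}-\nu_0 .
\]
The last integral in \eqref{eq:limit} equals $2$. The first is the average of $k(t-t')$ over $t,t'\in[0,L]$, where
\[
k(t):=2K_{x_0}(0,t)-K_{x_0}(1,t)-K_{x_0}(-1,t).
\]
Write $|u\wedge\xi|=|a(u)\xi_1+b(u)\xi_2|$, and note that $b(u)\neq0$ for almost every $u$. The quantity $2|bt|-|bt+a|-|bt-a|$ is at most $2|a|$ in absolute value, and it vanishes once $|bt|\ge|a|$. So $k$ is bounded, and $k(t)\to0$ as $|t|\to\infty$ by dominated convergence. Hence the first integral tends to $0$ as $L\to\infty$, and so does the second. The left side of \eqref{eq:limit} tends to $-2$, a contradiction.

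We have shown that the cut locus of every point of $\Sigma$ is a single point. By Green's theorem \cite{Green} (see also \cite[Chapter 5]{Besse}), such a surface is a round sphere.\footnote{The hypothesis is sometimes stated with the extra requirement that all cut times be equal. This is automatic. If $\Cut(x)=\{x^*\}$ for all $x$, then $d(x,y)+d(y,x^*)=d(x,x^*)$ for all $y$. Summing the four distances between $\{x,x^*\}$ and $\{y,y^*\}$ in two ways gives $d(x,x^*)=d(y,y^*)$.} Lemma~\ref{lem:balance} now says that every hemisphere has measure $1/2$. So the odd part of $\rho$ has integral zero over every hemisphere. By a theorem of Funk, a continuous odd function with this property vanishes identically (see \cite[Section 3.4]{Groemer}). Thus $\mu$ is antipodally invariant.
\end{proof}

\subsection{Proofs of Lemmas}\label{subsec:lemmas}
We now prove Lemmas~\ref{lem:flux}--\ref{lem:pair}.

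\begin{proof}[Proof of Lemma~\ref{lem:flux}]
For almost every $w$, every interior point $p$ of $[zw]$ forms a regular pair with $z$. On the part of $\sigma$ consisting of points regular with $z$, the polar angle $u$ about $z$ moves with speed $|n_z\wedge\dot\sigma|/J$. The point $\exp_z(tu)$ is interior to $[zw]$ exactly when $w=\exp_z(t'u)$ with $t'>t$. These points $w$ carry mass $m(z,u,t)$ per unit angle. The area formula gives the first claim of (i), and averaging over $z$ gives the rest.

For (ii), write $z=\exp_p(tu)$. Then $V_z(p)$ is a multiple of $u$, so the formula holds with
\[
g(p,u)=\int_0^{T(p,u)}|V_z(p)|\,\rho(z)\,J(p,u,t)\,\dd t .
\]
The integrand is positive and continuous, and it is bounded by \eqref{eq:Vbound}. Hence $g$ is positive and continuous.

For (iii), apply (i) to the star of $x$ with $\sigma=[yw]$, and integrate over $w$ in polar coordinates about $y$. This gives
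\[
H(x,y)=\int_{S_y}\int_0^{T(y,u)}m(y,u,t)\,|V_x\wedge n_y|\,\dd t\,\dd u=\int_\Sigma|V_x\wedge V_y|\,\dd A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Since $\rho$ is bounded away from zero, $\mu+\varepsilon\omega$ is a probability measure for small $|\varepsilon|$. Of the six pairs among four endpoints, two lie on a common edge and four do not. Therefore
\[
\Cr(\mu+\varepsilon\omega)=\Cr(\mu)+4\varepsilon\iint D\,\dd\omega\,\dd\mu+2\varepsilon^2Q(\omega)+O(\varepsilon^3).
\]
By \eqref{eq:trivial}, this polynomial has a local minimum at $\varepsilon=0$. So $Q(\omega)\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Fix $x_0$. For nonzero $v\in T_{x_0}\Sigma$, let $a(v)$ be the integral of $m(x_0,\cdot)$ over the half circle to the left of $v$. This function is continuous and satisfies $a(-v)=1-a(v)$. Put $k(v):=(a(v)-\frac12)^2$. For $\xi\ne\xi'$, Lemma~\ref{lem:diagonal} and \eqref{eq:h} show that, as $\delta\to0$,
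\[
H(\exp_{x_0}\delta\xi,\exp_{x_0}\delta\xi')\to\frac{a(\xi'-\xi)^2+(1-a(\xi'-\xi))^2}{2}=\frac14+k(\xi'-\xi).
\]
At the same time $D\to0$, by \eqref{eq:Dlocal}. Lemma~\ref{lem:second} and bounded convergence give
\begin{equation}\label{eq:k}
\iint k(\xi'-\xi)\,\varphi(\xi)\varphi(\xi')\ge0
\end{equation}
for every test function $\varphi$.

By the intermediate value theorem, $k(e)=0$ for some direction $e$. Suppose that $k(e')>0$ for another direction $e'$. Choose a rectangle $R$ that is long in the direction $e$ and so thin that the average $\bar k$ of $k(\xi'-\xi)$ over $R\times R$ is less than $k(e')$. Take $\varphi=(\mathbf 1_R-\mathbf 1_{R+Le'})/|R|$. As $L\to\infty$, the left side of \eqref{eq:k} tends to $2\bar k-2k(e')<0$, which is impossible. Hence $a\equiv1/2$. Differentiating this identity with respect to the direction gives $m(x_0,u)=m(x_0,-u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
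We first show that the edges cannot be rerouted at a profit:
\begin{equation}\label{eq:reroute}
|\gamma|_F\le|\sigma|_F
\end{equation}
whenever $\gamma$ is a minimizing geodesic and $\sigma$ is a piecewise geodesic curve with the same ends. Suppose not. Shortening $\gamma$ slightly and prolonging $\sigma$ accordingly, we may assume that the ends form a regular pair. Subdivide $\sigma$ at points $p_0,\dots,p_k$ so that consecutive points form regular pairs and the pieces are minimizing. By continuity, there are small balls $U_i\ni p_i$, with $U_0\cap U_k=\emptyset$, and a constant $\eta>0$ such that
\[
\sum_{i=1}^k|[q_{i-1}q_i]|_F\le|[q_0q_k]|_F-\eta\qquad\text{whenever }q_i\in U_i\text{ for all }i .
\]
Consider the random geodesic drawing of $K_n$. Independently with probability $\varepsilon$, replace each edge from $U_0$ to $U_k$ by a broken geodesic whose bends are chosen uniformly in $U_1,\dots,U_{k-1}$. Almost surely, any two edges cross at most $k^2$ times. By Lemma~\ref{lem:flux}(i), the expected number of crossings between two edges with no common end is at most
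\[
\Cr(\mu)-4\varepsilon\eta\,\mu(U_0)\mu(U_k)+O(k^2\varepsilon^2).
\]
Edges with a common end contribute $O(n^3)$ crossings in total, and self-crossings can be removed by deleting loops. For small $\varepsilon$ we get $\tau_\Sigma<\Cr(\mu)$, contrary to optimality. This proves \eqref{eq:reroute}.

So we may define $D(x,y)=|\gamma|_F$ for all pairs, using any minimizing geodesic $\gamma$ between them. This function satisfies the triangle inequality and is additive along minimizing geodesics.

Let $\gamma_1,\gamma_2$ be the two minimizing geodesics from $x_0$ to $y_0$. Denote their initial directions by $u_1\ne u_2$ and their final directions by $v_1\ne v_2$. By Lemma~\ref{lem:flux}(ii), $F(x_0,\cdot)$ is differentiable at $u_i$, with derivative
\[
\lambda_i(\xi)=\int_{S_{x_0}}\operatorname{sgn}(u\wedge u_i)\,(u\wedge\xi)\,g(x_0,u)\,\dd u .
\]
Since $g>0$, we have $\lambda_2(u_1)<\lambda_1(u_1)$, so $\lambda_1\ne\lambda_2$. Likewise, the derivatives $\lambda'_i$ of $F(y_0,\cdot)$ at $v_i$ are distinct.

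Let $(x,y)$ and $(\tilde x,\tilde y)$ be pairs within distance $\delta$ of $(x_0,y_0)$. Let $\gamma$ be a minimizing geodesic from $x$ to $y$, and suppose that $\gamma\to\gamma_i$ as $\delta\to0$. We claim that
\begin{equation}\label{eq:onesided}
D(\tilde x,\tilde y)\le D(x,y)-\lambda_i(\tilde x-x)+\lambda_i'(\tilde y-y)+o(\delta).
\end{equation}
Fix a large $L$, and let $p$ and $q$ be the points of $\gamma$ at distance $L\delta$ from $x$ and $y$, respectively. The triangle inequality gives
\[
D(\tilde x,\tilde y)-D(x,y)\le\bigl[D(\tilde x,p)-D(x,p)\bigr]+\bigl[D(q,\tilde y)-D(q,y)\bigr].
\]
By \eqref{eq:Dlocal}, the second bracket is $F(y_0,L\delta v_i+\tilde y-y)-F(y_0,L\delta v_i)+o(\delta)$. This differs from $\lambda'_i(\tilde y-y)$ by at most $\varepsilon_L\delta+o(\delta)$, where $\varepsilon_L\to0$ as $L\to\infty$. The first bracket is treated in the same way. Letting $L\to\infty$ proves \eqref{eq:onesided}.

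Now let $x=\exp_{x_0}\xi$ and $y=\exp_{y_0}\zeta$. Apply \eqref{eq:onesided} from $(x_0,y_0)$ to $(x,y)$ for both values of $i$. Then apply it in the opposite direction, noting that minimizing geodesics from $x$ to $y$ can only accumulate at $\gamma_1$ or $\gamma_2$. We obtain
\[
D(x,y)=D(x_0,y_0)+\min_{i=1,2}\bigl(\lambda'_i(\zeta)-\lambda_i(\xi)\bigr)+o(|\xi|+|\zeta|).
\]
This has the required form, with $\alpha=\lambda_2-\lambda_1$ and $\alpha'=\lambda'_1-\lambda'_2$.
\end{proof}

The next proof is a two-dimensional instance of a familiar fact: singularities of semiconcave functions propagate (see \cite{CS}).

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Put $f=d(x_0,\cdot)$. For $y\ne x_0$, let $\Gamma(y)\subset S_y$ be the closed set of final directions of minimizing geodesics from $x_0$ to $y$. The function $f$ is locally semiconcave away from $x_0$, and every element of $\Gamma(y)$ is a supergradient at $y$. The derivative of $f$ at $y$ in a direction $\zeta$ is $\min_{v\in\Gamma(y)}\langle v,\zeta\rangle$.

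Let $y_1$ maximize $f$. Then $\Gamma(y_1)$ has at least two elements. It is not the whole circle. Otherwise, sending each final direction to the corresponding initial direction would be a continuous injection $S_{y_1}\to S_{x_0}$, hence onto, and $\Cut(x_0)$ would equal $\{y_1\}$. So the complement of $\Gamma(y_1)$ has a component $I$ with distinct endpoints $v_1,v_2$. Fix a closed arc $I'\subset I$ that has the midpoint of $I$ in its interior.

Suppose that $r_k\to0$, that $e_k\to e$ in $I'$, and that elements of $\Gamma(\exp_{y_1}(-r_ke_k))$ converge to $v$. Then $v\in\Gamma(y_1)$. Moreover, the supergradient inequality at $\exp_{y_1}(-r_ke_k)$ shows that $v$ maximizes $\langle\cdot,e\rangle$ on $\Gamma(y_1)$. Hence $v\in\{v_1,v_2\}$. If $e$ is an endpoint of $I'$, then $v$ is the nearer of the two.

Fix disjoint closed neighborhoods $W_1,W_2$ of $v_1,v_2$ in the unit tangent bundle, and consider the arc $\{\exp_{y_1}(-re):e\in I'\}$ for small $r$. By the previous paragraph, the two closed sets $\{y:\Gamma(y)\cap W_i\ne\emptyset\}$ cover this arc, and each contains one of its ends. So they meet on the arc. As $r$ varies, we get uncountably many points $y$ with $|\Gamma(y)|\ge2$. It remains to discard two countable sets.

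First, only countably many points have $|\Gamma(y)|\ge3$. Indeed, in a small chart $f$ becomes concave after subtracting a quadratic function. Three unit covectors are never collinear, so the superdifferential at such a point has nonempty interior. For a concave function, these interiors are pairwise disjoint.

Second, $(x_0,y)$ is unfocused for all but countably many $y$. Let $\Theta_y\subset S_{x_0}$ be the set of directions along which $y$ occurs as a conjugate point at some time up to $2\diam\Sigma$. The remaining geodesics from $x_0$ to $y$ correspond to isolated points of $\exp_{x_0}^{-1}(y)$, so there are countably many of them. Thus $(x_0,y)$ is unfocused unless $\Theta_y$ has positive measure. By Sturm comparison, each direction lies in a bounded number of the sets $\Theta_y$. So only countably many of these sets have positive measure.
\end{proof}

\section{Regularity of the mixed kernel}\label{sec:kernel}

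In this section we prove Lemmas~\ref{lem:diagonal} and~\ref{lem:cut}. We use no structure theory for the cut locus. It is enough to know that a shortest path is stable under small changes of its initial point, to a degree controlled by its slack.

\subsection{Stability of shortest paths}

\begin{lemma}\label{lem:stable}
For every small $r>0$ there is a constant $C_r$ with the following property. Let $(x,p)$ be regular with $d(x,p)\ge2r$, and write $s=s(x,p)$ and $J=J(x,p)$. Let $\varepsilon=d(x,x')\le r$, and let $\phi$ be the angle at $p$ between $[xp]$ and a minimizing geodesic from $x'$ to $p$. Then
\begin{itemize}
\item[(i)] $s^2\phi\le C_r\varepsilon$;
\item[(ii)] if $sJ^2\ge C_r\varepsilon$, then $(x',p)$ is regular.
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $r$. Put $l=\min(s,r)$, so that $l\ge cs$. Let $a$ be the point at distance $l$ before $p$ on the geodesic from $x'$. Let $b$ be the point at distance $l$ after $p$ on the extension of $[xp]$. The hinge at $p$ has angle $\pi-\phi$, so Toponogov's theorem gives $d(a,b)\le2l-cl\phi^2$. Therefore
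\[
d(x,p)+l=d(x,b)\le\varepsilon+\bigl(d(x,p)+\varepsilon-l\bigr)+2l-cl\phi^2,
\]
and so
\begin{equation}\label{eq:hinge}
s\phi^2\le C\varepsilon .
\end{equation}

Let $v,v'\in T_p\Sigma$ be the vectors that trace the two geodesics backwards, so that $\exp_pv=x$ and $\exp_pv'=x'$. Then $c\phi\le|v-v'|\le\varepsilon+C\phi$. The differential of $\exp_p$ at $v$ has singular values $1$ and $J/|v|$. The second derivatives of the exponential map are uniformly bounded on bounded sets. Hence there is $c_0>0$ such that $\exp_p$ is nonsingular and injective on the ball $B$ of radius $c_0J$ about $v$, and
\[
d(\exp_pv'',x)\ge c_0J\,|v''-v|\qquad(v''\in B).
\]
Recall also that $s\le CJ$, by \eqref{eq:jacobi}.

If $v'\in B$, then $\phi\le C\varepsilon/J\le C\varepsilon/s$, which gives (i). If $v'\notin B$, then $s\le C|v-v'|\le C(\varepsilon+\phi)$. So $s^2\phi\le Cs\phi(\varepsilon+\phi)\le C\varepsilon$, by \eqref{eq:hinge}. This proves (i).

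Now suppose that $sJ^2\ge A\varepsilon$. Then $\phi\le CJ/\sqrt A$ by \eqref{eq:hinge}, and $\varepsilon\le CJ/A$. If $A$ is large enough, it follows that $v'\in B$ for every minimizing geodesic from $x'$ to $p$. Such a geodesic is therefore unique, and its ends are not conjugate. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:sweep}
For small $\delta$ and every $x$, the union of the sets $\Cut(x')$ with $d(x,x')\le\delta$ has measure at most $C\delta^{2/3}$.
\end{corollary}

\begin{proof}
Every point $p$ of the union is at distance at least half the injectivity radius from $x$. Either $p\in\Cut(x)$, which is a null set, or $sJ^2\le C\delta$ by Lemma~\ref{lem:stable}(ii). In the second case, $s\le CJ$ gives
\[
(sJ)^3\le C(sJ^2)^2\le C\delta^2 .
\]
On each ray from $x$, let $t_0$ be the infimum of the times at which such points occur. By \eqref{eq:jacobi}, the integral of $J$ from $t_0$ to the cut time is at most $C\,s(t_0)J(t_0)\le C\delta^{2/3}$. Now integrate over the rays.
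\end{proof}

\subsection{Near the diagonal}

\begin{proof}[Proof of Lemma~\ref{lem:diagonal}]
We first define $\beta$. For small $t$, we have $m(x_0,u,t)=m(x_0,u)+O(t^2)$ and $J=t+O(t^3)$. Hence $(m(x_0,u,t)/J)^2=m(x_0,u)^2/t^2+O(1)$. For larger $t$ this ratio is bounded, by \eqref{eq:Vbound}. So there is a bounded function $\beta$ such that, uniformly in $u$ as $r\to0$,
\begin{equation}\label{eq:beta}
\int_r^{T(x_0,u)}\Bigl(\frac{m(x_0,u,t)}{J(x_0,u,t)}\Bigr)^2\dd t-\frac{m(x_0,u)^2}{r}=\beta(u)+O(r).
\end{equation}

Put $\varepsilon=d(x,x')$. By compactness, it suffices to consider a sequence along which $(x'-x)/\varepsilon$ converges to a unit vector $e$. We measure angles at $x_0$ from $e$. Fix $r$ much smaller than the convexity radius, and split the integral in Lemma~\ref{lem:flux}(iii) at the boundary of $B(x,r)$. Below, constants in $O(\cdot)$ do not depend on $r$, while terms $o(\varepsilon)$ may. We write $\phi$ for the angle between $n_x(p)$ and $n_{x'}(p)$.

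\smallskip
\emph{Outside the ball.} Apply Lemma~\ref{lem:stable}(i), with $r/4$ in place of $r$, to whichever of $x,x'$ has the larger slack $s$ at $p$. Together with \eqref{eq:Vbound}, this gives
\[
|V_x(p)\wedge V_{x'}(p)|\le C_r\,s^2\phi\le C_r'\,\varepsilon .
\]
If $(x_0,p)$ is regular and $p$ has polar angle $\theta$ about $x_0$, then $\phi/\varepsilon\to|\sin\theta|/J(x_0,p)$. By dominated convergence, the contribution from outside the ball is
\begin{equation}\label{eq:far}
\varepsilon\int_{-\pi}^{\pi}|\sin\theta|\int_r^{T(x_0,\theta)}\Bigl(\frac{m(x_0,\theta,t)}{J(x_0,\theta,t)}\Bigr)^2\dd t\,\dd\theta+o(\varepsilon).
\end{equation}

\emph{Inside the ball.} Let $(\theta,t)$ and $(\theta',t')$ be the polar coordinates of $p$ about $x$ and $x'$. The geodesic through $x$ and $x'$ cuts the ball into two halves. Consider the half where $0<\theta<\pi$. For fixed $\theta$, as $t$ increases from $0$ to $r$, the angle $\theta'$ decreases strictly from $\pi$ to some value $\Theta(\theta)$. A circle of radius $r$ has geodesic curvature $1/r+O(r)$, so
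\begin{equation}\label{eq:Theta}
\Theta(\theta)=\theta+\varepsilon\sin\theta\,\bigl(1/r+O(r)\bigr)+o(\varepsilon),
\end{equation}
uniformly in $\theta$. The map $p\mapsto(\theta,\theta')$ has Jacobian $\sin\phi/(J(x,p)J(x',p))$. Hence this half of the ball contributes
\[
\int_0^\pi\int_{\Theta(\theta)}^\pi m(x,\theta,t)\,m(x',\theta',t')\,\dd\theta'\,\dd\theta .
\]
We replace the integrand by $m(x,\theta)\,m(x',\theta')$, which changes it by $O(t^2+t'^2)$. In normal coordinates at $p$, one sees that $\max(t,t')\sin\phi\le C\varepsilon$. The resulting error is therefore at most
\[
C\int_{B(x,r)}(t^2+t'^2)\,\frac{\sin\phi}{tt'}\,\dd A\le C\varepsilon\int_{B(x,r)}\Bigl(\frac1t+\frac1{t'}\Bigr)\dd A=O(\varepsilon r).
\]
Next, we replace the lower limit $\Theta(\theta)$ by $\theta$, using \eqref{eq:Theta} and the continuity of $m$. Doing the same on the other half, we find that the ball contributes
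\begin{equation}\label{eq:near}
h(x,x')-\frac{\varepsilon}{r}\int_{-\pi}^\pi|\sin\theta|\,m(x_0,\theta)^2\,\dd\theta+O(\varepsilon r)+o(\varepsilon).
\end{equation}

Adding \eqref{eq:far} and \eqref{eq:near} and using \eqref{eq:beta}, we get
\[
H(x,x')=h(x,x')+\varepsilon\int_{S_{x_0}}|u\wedge e|\,\beta(u)\,\dd u+O(\varepsilon r)+o(\varepsilon).
\]
Since $r$ is arbitrarily small, the lemma follows.
\end{proof}

\subsection{Near the cut locus}
Say that $w$ is \emph{behind $z$ as seen from a curve $\sigma$} if $z$ is an interior point of a minimizing geodesic from some point of $\sigma$ to $w$.

\begin{lemma}\label{lem:shadow}
Let $\sigma$ be a geodesic segment parametrized by arc length, and let $z\notin\sigma$. The set of points behind $z$ as seen from $\sigma$ has measure at most
\[
C\int\frac{s(\sigma(l),z)}{d(\sigma(l),z)}\,\dd l .
\]
\end{lemma}

\begin{proof}
Each such point has the form $\exp_z(t\,n_{\sigma(l)}(z))$, where $(\sigma(l),z)$ is regular and $0<t\le s(\sigma(l),z)$. As $l$ varies, the vector $n_{\sigma(l)}(z)$ turns with speed at most $1/J(\sigma(l),z)$. So this parametrization has Jacobian at most $Ct/J(\sigma(l),z)$, and its image has area at most $C\int s^2/J\,\dd l$. Now use the second inequality of \eqref{eq:jacobi}.
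\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $\sigma=[x_0x]$ and $\sigma'=[y_0y]$, and let $z,w$ be independent samples from $\mu$. The quantity to be estimated is $\EE\,\Delta$, where
\[
\Delta:=\chi(x,z;y,w)-\chi(x,z;y_0,w)-\chi(x_0,z;y,w)+\chi(x_0,z;y_0,w).
\]
Since $|\Delta|\le2$, it suffices to show that $\PP(\Delta\ne0)=o(\delta)$. Consider the events
\begin{align*}
X_1&:\ z\in\Cut(x')\text{ for some }x'\in\sigma,& X_2&:\ z\text{ is behind }w\text{ as seen from }\sigma,\\
Y_1&:\ w\in\Cut(y')\text{ for some }y'\in\sigma',& Y_2&:\ w\text{ is behind }z\text{ as seen from }\sigma'.
\end{align*}
Let $N_Y$ be the event that, for some $\tilde x\in\{x_0,x\}$, either $[\tilde xz]$ meets $\sigma'$ or $w$ is behind $\tilde x$ as seen from $\sigma'$. Define $N_X$ by exchanging the roles of $(x_0,x,\sigma,z)$ and $(y_0,y,\sigma',w)$.

Since $y_0\in\Cut(x_0)$, we have $s(x_0,y_0)=s(y_0,x_0)=0$. So the slack between any point of $\sigma$ and any point of $\sigma'$, in either order, is $o(1)$. Their distance stays bounded away from zero. Lemma~\ref{lem:flux}(i), the bound \eqref{eq:Vbound} and Lemma~\ref{lem:shadow} now give
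\[
\PP(N_X\cup N_Y)=o(\delta).
\]

Almost surely, $z$ and $w$ are distinct and avoid $\sigma\cup\sigma'$. Also, for $\tilde x\in\{x_0,x\}$, almost surely $(\tilde x,z)$ is regular and $w\notin[\tilde xz]$. Suppose in addition that none of $N_Y,Y_1,Y_2$ occurs. As $y'$ moves along $\sigma'$, the pair $(y',w)$ stays regular, and neither of $[\tilde xz]$ and $[y'w]$ ever contains an endpoint of the other. By \eqref{eq:constant}, $\chi(\tilde x,z;y',w)$ does not depend on $y'$, and so $\Delta=0$. By symmetry, $\Delta=0$ almost surely if none of $N_X,X_1,X_2$ occurs. It remains to show that $\PP(X_i\cap Y_j)=o(\delta)$ for all $i,j$.

The events $X_1$ and $Y_1$ are independent. By Corollary~\ref{cor:sweep},
\[
\PP(X_1\cap Y_1)=O(\delta^{4/3}).
\]
For any measurable set $Z\subset\Sigma$, Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:restricted}
\PP(Y_2\text{ and }z\in Z)\le C\int\!\!\int_Z\frac{\mu(\dd z)}{d(\sigma'(l),z)}\,\dd l\le C\delta\,\mu(Z)^{1/2}.
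\end{equation}
With Corollary~\ref{cor:sweep}, this yields $\PP(X_1\cap Y_2)=O(\delta^{4/3})$. The same bound holds for $X_2\cap Y_1$ by symmetry.

Finally, suppose that $X_2$ and $Y_2$ both occur. Then one minimizing geodesic runs from $\sigma$ through $w$ to $z$, and another runs from $\sigma'$ through $z$ to $w$. The pair $(z,w)$ is regular, so both contain $[zw]$. Together they form a geodesic arc of length at most $2\diam\Sigma$ from $\sigma$ to $\sigma'$. Hence $z$ lies in the union $Z_\delta$ of all geodesic arcs of length at most $2\diam\Sigma$ that join the closed $\delta$-balls about $x_0$ and $y_0$. As $\delta\downarrow0$, the compact sets $Z_\delta$ decrease to $Z_0$. This set has area zero because $(x_0,y_0)$ is unfocused. So \eqref{eq:restricted} gives $\PP(X_2\cap Y_2)\le C\delta\,\mu(Z_\delta)^{1/2}=o(\delta)$.
\end{proof}

\section{Reduction}\label{sec:reduction}

Since every pair of vertices is an edge, the passage to finite drawings needs only weak convergence.

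\begin{proposition}[Reduction]\label{prop:reduction}
If the geodesic drawings $\mathcal D_n$ of $K_n$ are distributed according to $\mu$, then $8\crn(\mathcal D_n)/n^4\to\Cr(\mu)$.
\end{proposition}

\begin{proof}
Let $\Omega\subset\Sigma^4$ be the set of quadruples described in \eqref{eq:constant}. It has full measure, and it is the disjoint union of the open sets $\Omega_i=\Omega\cap\{\chi=i\}$ for $i=0,1$. Let $\nu_n$ be the uniform probability measure on the vertices of $\mathcal D_n$. Then $\nu_n^{\otimes4}\to\mu^{\otimes4}$ weakly, so
\[
\liminf_{n\to\infty}\nu_n^{\otimes4}(\Omega_i)\ge\mu^{\otimes4}(\Omega_i)\qquad(i=0,1).
\]
The two right-hand sides add up to $1$. Hence $\nu_n^{\otimes4}(\Omega_1)\to\Cr(\mu)$ and $\nu_n^{\otimes4}(\Omega^c)\to0$. Two edges of $\mathcal D_n$ cross at most once, and each pair of edges corresponds to eight ordered quadruples. Therefore
\[
\nu_n^{\otimes4}(\Omega_1)\le\frac{8\crn(\mathcal D_n)}{n^4}\le\nu_n^{\otimes4}(\Omega_1)+\nu_n^{\otimes4}(\Omega^c).\qedhere
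\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
By Proposition~\ref{prop:reduction}, $\crn(\mathcal D_n)/\crn_\Sigma(K_n)\to\Cr(\mu)/\tau_\Sigma$. By Theorem~\ref{thm:continuous}, this limit equals $1$ for antipodally invariant measures on round spheres, and exceeds $1$ in every other case.
\end{proof}

\section{Drawings on the torus}\label{sec:torus}

On a flat torus, edges switch routes along the boundary of a Voronoi cell. The proof of Theorem~\ref{thm:continuous} suggests arranging the vertices so that their differences avoid part of this boundary. We put the vertices on parallel lines, and use a hexagonal cell whose top and bottom sides fall between two lines. Vertices on parallel closed curves already appear in \cite{GJS}. Edges along a line will follow the two-page pattern of Bla\v zek and Koman \cite{BK}.

\subsection{Main construction}
Fix integers $a>R\ge1$ such that $a$ divides $2R(R+1)$. Let $Y=\mathbb R\times\mathbb Z$, and call its components \emph{rows}. Set
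\[
r_h:=a-|h|,\qquad P:=\{(s,h)\in Y:|h|\le R,\ |s|<r_h\}.
\]
Let $\Lambda$ be the lattice generated by $(2a-R,R)$ and $(1,2R+1)$.

\begin{lemma}\label{lem:tile}
The translates of $P$ by $\Lambda$ partition $Y$, up to a discrete set.
\end{lemma}

\begin{proof}
For $q\in\mathbb Z$, let column $q$ consist of the translates of $P$ by the vectors $q(2a-R,R)+k(1,2R+1)$ with $k\in\mathbb Z$. Each column meets each row in one interval. We check that the intervals of consecutive columns abut. By periodicity, it suffices to compare columns $0$ and $1$ in the rows $|h|\le R$. The interval of column $0$ ends at $a-|h|$. For $0\le h\le R$, the interval of column $1$ starts at $2a-R-r_{h-R}=a-h$. For $-R\le h<0$, it starts at $2a-R-1-r_{h+R+1}=a+h$.
\end{proof}

Since $R$ and $2R+1$ are coprime, all rows project onto a single closed curve in the torus $\mathbb R^2/\Lambda$. Its length is
\[
\ell=\sum_{|h|\le R}2r_h=2a(2R+1)-2R(R+1),
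\]
which is a multiple of $a$. Identify this curve with $\mathbb R/\ell\mathbb Z$ through row $0$, and choose $n$ independent uniform points on it as vertices. By Lemma~\ref{lem:tile}, almost surely each pair of vertices has lifts that differ by a unique vector $(s,h)\in P$. We draw the corresponding edge as follows.
\begin{itemize}
\item If $h\ne0$, we use the straight segment with this displacement.
\item If $h=0$, we use a vertically compressed semicircle. It lies above the row if the midpoint of the edge is in $[0,a/2)$ modulo $a$, and below the row otherwise.
\end{itemize}
As $P=-P$, the rule does not depend on the order of the two vertices. We compress all semicircles by one common large factor. Then a semicircle is crossed only by semicircles on the same side whose ends interleave with its own, and by segments that meet its row between its ends and continue on its side. Multiple points, if any, are removed by a small perturbation.

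\subsection{Counting crossings}

\begin{proposition}\label{prop:count}
We have $\tau_{\mathbb T^2}\le S/\ell^3$, where
\[
S=a^3+8a^2\sum_{h=1}^Rh\,r_h+\frac{32}3\sum_{h=1}^Rh\,r_h^3+16\sum_{1\le h<h'\le R}\Bigl(h'r_h^2r_{h'}+\frac{h^2r_{h'}^3}{3h'}\Bigr).
\]
\end{proposition}

\begin{proof}
Any two edges cross a bounded number of times, so edges with a common end contribute $O(n^3)$ crossings. It therefore suffices to show that two edges with no common end cross $S/\ell^3$ times in expectation. Their vectors $(s,h)$ and $(s',h')$ are independent and uniform in $P$. Given these vectors, the expected number of crossings is $N/\ell$. Here $N$ is the measure of the set of starting points in $Y$ for which the second edge crosses a fixed lift of the first, averaged over the position of the first.

Suppose that $h,h'\ne0$. The edges pass through $|h|$ and $|h'|$ strips between consecutive rows. Each pair of such strips contributes $|s/h-s'/h'|$. So
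\begin{equation}\label{eq:det}
N=|sh'-s'h| .
\end{equation}
Suppose next that $h=0\ne h'$. Each of the $|h'|-1$ interior passages of the segment through a row contributes $|s|$. The segment leaves its two ends towards opposite sides, so exactly one of the ends contributes another $|s|$. Thus \eqref{eq:det} still holds. By symmetry, it also holds when $h'=0\ne h$.

For $A\ge B\ge0$ with $A>0$, the mean of $|X-X'|$ for independent uniform variables $X\in[-A,A]$ and $X'\in[-B,B]$ is $A/2+B^2/(6A)$. Hence, for $0\le h\le h'$ with $h'>0$,
\[
\int_{-r_h}^{r_h}\int_{-r_{h'}}^{r_{h'}}|sh'-s'h|\,\dd s'\,\dd s=2h'r_h^2r_{h'}+\frac{2h^2r_{h'}^3}{3h'} .
\]
Allowing for signs and order, such a pair $(h,h')$ occurs four times if $h=0$ or $h=h'$, and eight times otherwise. This gives all terms of $S$ except $a^3$.

Finally, let $h=h'=0$, and let the midpoints of the two edges differ by $at$. The ends interleave exactly when
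\[
\bigl||s|-|s'|\bigr|<2a|t|<|s|+|s'| .
\]
For $t>0$, the pairs $(s,s')\in(-a,a)^2$ with this property have area $4a^2W(t)$, where
\[
W(t)=\begin{cases}4t-6t^2,&0<t\le1/2,\\ 2(1-t)^2,&1/2\le t\le1,\\ 0,&t\ge1.\end{cases}
\]
For $0\le t\le1$, the two semicircles lie on the same side with probability $|1-2t|$. Taking both signs of $t$, the total contribution is
\[
8a^3\int_0^1W(t)\,|1-2t|\,\dd t=8a^3\Bigl(\frac5{48}+\frac1{48}\Bigr)=a^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Take $R=4$ and $a=10$. Then $(r_1,r_2,r_3,r_4)=(9,8,7,6)$ and $\ell=140$. The sums in Proposition~\ref{prop:count} are
\[
\sum_h h\,r_h=70,\qquad\sum_h h\,r_h^3=3646,\qquad\sum_{h<h'}h'r_h^2r_{h'}=8997,\qquad\sum_{h<h'}\frac{h^2r_{h'}^3}{h'}=\frac{4751}3 .
\]
Therefore
\[
S=1000+56000+\frac{116672}3+143952+\frac{76016}9=\frac{2234600}9,\qquad\frac S{\ell^3}=\frac{11173}{123480}.
\]
The bound for each $n$ follows because $\crn_{\mathbb T^2}(K_n)/\binom n4$ is non-decreasing.
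\end{proof}

\begin{remark}
The expression $S/\ell^3$ recovers both earlier bounds as limits. For $R=1$ and $a\to\infty$, it tends to $59/648$, the value of Guy, Jenkyns and Schaer. For $a=2R+2$ and $R\to\infty$, the rescaled cell $P$ becomes an affine image of a regular hexagon, and $S/\ell^3$ tends to Elkies's value $22/243$.
\end{remark}

\end{document}
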